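\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\SP}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\cyc}{\mathop{\mathfrak S}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\mP}{\mathsf P}
\newcommand{\mQ}{\mathsf Q}
\newcommand{\mR}{\mathsf R}
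\newcommand{\mS}{\mathsf S}
\newcommand{\ex}[1]{\smallskip\noindent\textbf{(#1)}}

\begin{document}

\title{Which types of almost quaternion-Hermitian manifold exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The intrinsic torsion of an almost quaternion-Hermitian $4n$-manifold,
  $n\geqslant3$, has six components, so there are $64$ conceivable types.
  We prove that four of them never occur on a connected manifold, and that
  the other $60$ occur for every $n\geqslant4$.  For $n=2$ all $16$ types
  occur.  For $n=3$ we decide all but two of the types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An almost quaternion-Hermitian structure on a manifold of dimension
$4n\geqslant8$ is a reduction of the structure group to $\SP(n)\SP(1)$.
Its failure to be quaternion-K\"ahler is measured by the intrinsic
torsion~$\xi$.  Swann~\cite{Swann} showed that $\xi$ takes values in
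\begin{equation}\label{eq:six}
  \Lambda^3_0E\,S^3H+K\,S^3H+E\,S^3H+\Lambda^3_0E\,H+KH+EH,
\end{equation}
where $\Lambda^3_0E=0$ if $n=2$.  Recording which components of $\xi$ are
present divides the structures into $64$ types, or $16$ in dimension eight.
Defining equations for these classes were written down by Mart\'\i n
Cabrera~\cite{Cabrera}.

Mart\'\i n Cabrera \& Swann~\cite{CS} proved that all six components can be
computed from the exterior derivatives of three local K\"ahler forms, by
way of three algebraically independent three-forms, and they used this to
find examples of several types.  Their theorem describes the torsion at one
point, where it is unconstrained.  The vanishing of a component on an open
set, however, is a system of differential equations, in general
overdetermined, and the pointwise theory does not say which types exist.

Further examples are known, especially in low dimensions.  In dimension
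eight, type $KS^3H$ was found by Salamon~\cite{Salamon-parallel} and type
$ES^3H$ by Maci\'a~\cite{Macia}; see \cite{CMS,Fowdar} for later work in
this dimension.  In dimension twelve, the space $\SO(7)/\mathrm U(3)$ of
Moroianu, Pilca \& Semmelmann~\cite{MPS} was shown in~\cite{CS-twistor} to
carry structures of types $\Lambda^3_0E(S^3H+H)$ and $\Lambda^3_0E\,S^3H$.
General relations between $\xi$, its derivative and the curvature are
studied in~\cite{CS-curv}.  We know of no earlier result that excludes one
of the $64$ types, or that lists the types occurring in a given dimension.

In this paper we obtain that list for every $n\ne3$.  It is not the list
suggested by the algebra.  If the components in $\Lambda^3_0E\,S^3H$ and
$KS^3H$ vanish on a connected manifold, then one of the components in
$ES^3H$ and $\Lambda^3_0E\,H$ vanishes identically as well
(Theorem~\ref{thm:obstruction}).  This removes four types.  Our main
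result, Theorem~\ref{thm:main}, says that for $n\geqslant4$ the other $60$
types all occur, and that for $n=2$ all $16$ occur.  For $n=3$ we realise
$58$ types.  We are unable to decide the remaining two in that dimension,
namely $(\Lambda^3_0E+E)S^3H$ with and without~$EH$.  In particular each of
the six modules in~\eqref{eq:six} occurs on its own for every
$n\geqslant3$.  The manifolds are not required to be compact.

In \S\ref{sec:exterior} we derive from the theorem of~\cite{CS} a test
which reduces the computation of the type, in our main family of examples,
to comparing a few real numbers.  The obstruction is proved in
\S\ref{sec:obstruction}, using the first Bianchi identity and unique
continuation.  The classification is stated in \S\ref{sec:class}, and the
examples it needs are constructed in~\S\ref{sec:examples}.

\section{Definitions and notation}

Let $M$ be an almost quaternion-Hermitian manifold of dimension $4n$,
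$n\geqslant2$.  Thus $M$ has a metric $g$ and a rank-three bundle of
skew-symmetric endomorphisms, with local bases $I_1,I_2,I_3$ satisfying
$I_i^2=-1$ and $I_1I_2=I_3$.  We write $T$ for a tangent space and identify
it with $T^*$.  The indices $i,j,l$ run over $1,2,3$, the sign of a
permutation is $\varepsilon_{ijl}$, and $\cyc$ is the cyclic sum over three
arguments.

The K\"ahler forms are $\omega_i=g(I_i\cdot,\cdot)$, so
$X\hook\omega_i=I_iX$.  On a quaternionic line with orthonormal basis $e^0$,
$e^i=I_ie^0$, they restrict to
\[
  e^{01}+e^{23},\qquad e^{02}+e^{31},\qquad e^{03}+e^{12}.
\]
Changing the three plus signs to minus signs gives the anti-self-dual forms
$\omega^-_i$ of the line.  These are fixed by the group $\SP(1)$ generated
by the $I_i$.  For a quaternionic subspace $U$, the restriction of
$\omega_i$ to $U$, extended by zero on $U^\perp$, is denoted by
$\omega_i^U$.

We use the notation of~\cite{Salamon-qK}: $T_{\mathbb C}=E\otimes H$, where
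$E=\mathbb C^{2n}$ and $H=\mathbb C^2$ are the standard modules of $\SP(n)$
and $\SP(1)$.  Their symplectic forms satisfy $g=\omega_E\otimes\omega_H$.
The $\SP(n)$-modules $\Lambda^3_0E$ and $K$ have highest weights $(1,1,1)$
and $(2,1)$.  A real module and its complexification get the same name.  We
recall that
\begin{equation}\label{eq:L3}
  \Lambda^3T^*=\Lambda^3_0E\,S^3H+ES^3H+KH+EH.
\end{equation}

The torsion of any $\SP(n)\SP(1)$-connection represents $\xi$ in the
cokernel of the skew-symmetrisation map
$T^*\otimes(\lie{sp}(n)+\lie{sp}(1))\to\Lambda^2T^*\otimes T$.  This
cokernel is the sum~\eqref{eq:six} of pairwise inequivalent irreducible
modules.  As in~\cite{CS}, we label the summands, in order, by
\[
  33,\quad K3,\quad E3,\quad 3H,\quad KH,\quad EH.
\]
The labels $33$ and $3H$ are omitted when $n=2$.

\begin{definition}
  The \emph{type} of $M$ is the set of labels $V$ for which the component
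  $\xi_V$ is not identically zero.  The \emph{reduced type} is obtained by
  discarding the label~$EH$.
\end{definition}

\section{The type via exterior derivatives}\label{sec:exterior}

The module $T^*\otimes\mathbb R^3=ES^3H+EH$ of triples of one-forms is the
orthogonal sum of
\[
  \cZ=\Bigl\{z=(z_1,z_2,z_3):\sum_lI_lz_l=0\Bigr\}\cong ES^3H
\]
and the space of triples $(I_l\theta)_l$.  On a quaternionic line $U$ one
has $\alpha\wedge\omega_l^U=-{*}I_l\alpha$.  So if $\theta$, $a_l$ and the
entries of $z\in\cZ$ lie in $U$, and $U'$ is a line orthogonal to $U$, then
\begin{equation}\label{eq:norms}
  \begin{gathered}
    \sum_l z_l\wedge\omega_l^U=0,\qquad
    \sum_l I_l\theta\wedge\omega_l^U=3\,{*}\theta,\\
    \Bigl|\sum_l a_l\wedge\omega_l^{U'}\Bigr|^2=2\sum_l|a_l|^2 .
  \end{gathered}
\end{equation}
In particular $a\mapsto\sum a_l\wedge\omega_l$ is non-zero on both summands
of $T^*\otimes\mathbb R^3$.  It is therefore an isomorphism onto the part
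$\cJ=ES^3H+EH$ of~\eqref{eq:L3}.

For any connection $\nabla$ with torsion $\Theta$ we have
\begin{equation}\label{eq:d}
  d\omega_i(X,Y,Z)=\cyc\bigl((\nabla_X\omega_i)(Y,Z)
  +\omega_i(\Theta(X,Y),Z)\bigr).
\end{equation}
Regard $d\omega=(d\omega_1,d\omega_2,d\omega_3)$ as an element of
$\Lambda^3T^*\otimes\mathbb R^3$, where $\mathbb R^3=S^2H$.  If $\nabla$ is
an $\SP(n)\SP(1)$-connection, the first term of~\eqref{eq:d} lies in the
submodule
\[
  \Gamma=\Bigl\{\Bigl(\sum_{j,l}\varepsilon_{ijl}\,\gamma_j\wedge\omega_l
  \Bigr)_i:\gamma_j\in T^*\Bigr\}\subset\cJ\otimes\mathbb R^3 .
\]
The next lemma is a reformulation of results of~\cite{CS}.

\begin{lemma}\label{lem:read}
  Let $\sum_l\bar a_{il}\wedge\omega_l$ be the orthogonal projection of
  $d\omega_i$ to~$\cJ$.  At each point the following hold.
  \begin{enumerate}
  \item For $V=33,K3,3H,KH$, we have $\xi_V=0$ if and only if the
    corresponding isotypic component of $d\omega$ is zero.
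  \item $\xi_{E3}=0$ if and only if the symmetric trace-free part of the
    matrix $\bar a$ is zero, and $\xi_{EH}=0$ if and only if
    $\tr\bar a=0$.
  \item Replacing $g$ by $e^fg$ adds $3\,df$ to $\tr\bar a$ and does not
    affect the vanishing of $\xi_V$ for $V\ne EH$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:d} for the minimal connection, $d\omega$ is an equivariant
  linear function of $\xi$ and the connection forms $\gamma_j$.  The pair
  $(\xi,\gamma)$ is equivalent to the triple of Levi-Civita derivatives of
  the $\omega_i$, and by \cite[Proposition~4.3]{CS} these derivatives are
  universal linear expressions in $d\omega$.  Thus
  $\xi\mapsto d\omega\bmod\Gamma$ is injective and equivariant.  Schur's
  Lemma gives~(1).  It also gives~(2), because
  $(\cJ\otimes\mathbb R^3)/\Gamma$ is the space of symmetric matrices of
  one-forms, whose trace part is $EH$ and whose trace-free part is
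  $ES^3H+ES^5H$.  Part~(3) follows from
  $d(e^f\omega_i)=e^f(d\omega_i+df\wedge\omega_i)$.
\end{proof}

Given $z\in\cZ$ and $\theta\in T^*$, define four matrices of one-forms:
\begin{align*}
  \mP_{il}&=I_iz_l+2\sum_j\varepsilon_{ijl}z_j,&
  \mQ_{il}&=2\delta_{il}\theta+\sum_j\varepsilon_{ijl}I_j\theta,\\
  \mR_{il}&=I_iz_l-\sum_j\varepsilon_{ijl}z_j,&
  \mS_{il}&=\delta_{il}\theta-\sum_j\varepsilon_{ijl}I_j\theta.
\end{align*}
The condition $z\in\cZ$ is equivalent to $z_1=I_3z_2-I_2z_3$, and to each
of its cyclic permutations.  From this and the quaternion identities we get
\begin{equation}\label{eq:rows}
  \sum_lI_l\mP_{il}=0=\sum_lI_l\mQ_{il},\qquad
  \mR_{il}=I_lz_i,\qquad \mS_{il}=-I_lI_i\theta .
\end{equation}

\begin{proposition}\label{prop:block}
  Let $T^*=U_0+\dots+U_{n-1}$ be an orthogonal sum of quaternionic lines
  and write $\omega^k_l=\omega_l^{U_k}$.  Fix non-zero $z\in\cZ$ and
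  $\theta$, with entries in~$U_0$.  Suppose that
  \[
    d\omega_i=\sum_{k=0}^{n-1}\sum_l
    (p_k\mP+q_k\mQ+r_k\mR+s_k\mS)_{il}\wedge\omega_l^k
  \]
  for real numbers $p_k,q_k,r_k,s_k$ with $p_0=q_0=0$.  Put
  \[
    \bar p=\frac1{n-1}\sum_{k\geqslant1}p_k,\qquad
    \bar r=\frac1{2n+1}\Bigl(3r_0+2\sum_{k\geqslant1}r_k\Bigr),
  \]
  and define $\bar q$ like $\bar p$ and $\bar s$ like $\bar r$.  Then
  \begin{align*}
    \xi_{33}=0&\iff p_1=\dots=p_{n-1},&
    \xi_{K3}=0&\iff r_0=\dots=r_{n-1},\\
    \xi_{3H}=0&\iff q_1=\dots=q_{n-1},&
    \xi_{KH}=0&\iff s_0=\dots=s_{n-1}.
  \end{align*}
  Moreover $\xi_{E3}=0$ if and only if $\bar p+\bar r=0$, and
  $\tr\bar a=(6\bar q+3\bar s)\theta$.
\end{proposition}

\begin{proof}
  Each term depends $\SP(1)$-equivariantly on $z$ or $\theta$.  So, as
  triples, the terms containing $\mP,\mR$ are $S^3H$-isotypic and those
  containing $\mQ,\mS$ are $H$-isotypic.  By~\eqref{eq:rows}, the rows of
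  $\mP,\mQ$ lie in $\cZ$ and those of $\mR,\mS$ lie in $\cZ^\perp$.  So the
  individual three-forms lie in $(\Lambda^3_0E+E)S^3H$ for $\mP,\mQ$, and
  in $(K+E)H$ for $\mR,\mS$.

  All these three-forms change sign under the reflection that is $-1$ on
  $U_0$ and $+1$ on $U_0^\perp$.  Hence $\bar a$ has entries in~$U_0$.
  Terms with different $k$ are orthogonal.  By~\eqref{eq:norms}, their
  squared norms for $k=0,1,\dots,n-1$ are in the ratio $0:1:\dots:1$ for a
  fixed row in $\cZ$, and $3:2:\dots:2$ for a fixed row in $\cZ^\perp$.
  It follows that
  \[
    \bar a=\bar p\,\mP+\bar q\,\mQ+\bar r\,\mR+\bar s\,\mS .
  \]
  After subtracting this projection, the four terms in $\mP,\mQ,\mR,\mS$
  that remain are the isotypic components of $d\omega$ labelled $33$, $3H$,
  $K3$, $KH$ respectively.  Their coefficients are $p_k-\bar p$, and so on,
  and $k=0$ does not contribute to the first two.  This gives the four
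  equivalences.  Finally, $\mP$ and $\mR$ have the same symmetric part,
  which is trace-free and has diagonal entries $I_iz_i$, while $\mQ$ and
  $\mS$ have scalar symmetric parts.  Now apply Lemma~\ref{lem:read}(2).
\end{proof}

\section{An obstruction}\label{sec:obstruction}

We first choose a connection with simple torsion.  It need not preserve the
metric.

\begin{lemma}\label{lem:connection}
  If $\xi_{33}=\xi_{K3}=0$, then there is a
  $\GL(n,\mathbb H)\SP(1)$-connection whose torsion is
  $\Theta_z=\sum_l\omega_l\otimes z_l$, where $z$ is a section of $\cZ$
  that has the same zeros as~$\xi_{E3}$.
\end{lemma}

\begin{proof}
  The tensor $\Theta_z$ contributes $\sum_lI_iz_l\wedge\omega_l$
  to~\eqref{eq:d}.  This is not in $\Gamma$ unless $z=0$.  So
  $z\mapsto\Theta_z$ induces an isomorphism of $\cZ$ with the summand
  $ES^3H$ of~\eqref{eq:six}.  Hence some $\SP(n)\SP(1)$-connection has
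  torsion $\Theta_z+\Theta'$, with $\Theta'$ in the $H$-isotypic part of
  \[
    \Lambda^2T^*\otimes T=(S^2E+\Lambda^2E\,S^2H)\otimes EH.
  \]
  That part has dimension $16n^3$.  The space
  $T^*\otimes\lie{gl}(n,\mathbb H)$ is $H$-isotypic of the same dimension,
  and skew-symmetrisation is injective on it, by the uniqueness of the Obata
  connection~\cite{Obata}.  We may therefore remove $\Theta'$ by adding a
  $\lie{gl}(n,\mathbb H)$-valued one-form to the connection.
\end{proof}

We also need the following standard fact about systems of finite type,
cf.~\cite{Spencer}.

\begin{lemma}\label{lem:ucp}
  Let $\mathcal D$ be a linear first-order operator with smooth
  coefficients on a connected manifold, whose symbol is injective at every
  non-zero complex covector.  A smooth solution of $\mathcal Dv=0$ is
  either identically zero or non-zero on a dense set.
\end{lemma}

\begin{proof}
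  Work in coordinates near a point.  By the Nullstellensatz, the ideal of
  maximal minors of the symbol contains all monomials of some degree~$N$.
  By Cramer's rule, every row vector of homogeneous polynomials of degree
  $N$ is then a combination of the rows of the symbol, with coefficients of
  degree $N-1$.  This is the surjectivity of a linear map, so it holds
  nearby with smooth coefficients.  Differentiating the equation $N-1$
  times thus expresses every $N$th derivative of $v$ linearly in lower
  ones.  The $(N-1)$-jet of $v$ then satisfies a linear ordinary
  differential equation along each curve.  So the closed set on which $v$
  vanishes to infinite order is also open.
\end{proof}

\begin{theorem}\label{thm:obstruction}
  Let $M$ be a connected almost quaternion-Hermitian manifold of dimension
  $4n\geqslant12$ with $\xi_{33}\equiv0$ and $\xi_{K3}\equiv0$.  Then
  $\xi_{E3}\equiv0$ or $\xi_{3H}\equiv0$.
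\end{theorem}

\begin{proof}
  Let $\nabla$ and $\Theta=\Theta_z$ be as in Lemma~\ref{lem:connection}.
  Locally $\nabla$ comes from connections on bundles $E$ and $H$.  The form
  $\omega_H$ is parallel, but $\omega_E$ need not be.  Write
  $\omega_l=\omega_E\otimes\sigma_l$ with $\sigma_l\in S^2H^*$, and
  abbreviate $a\otimes h$ to $ah$.  For $h\in H$ define
  $\pi_h\colon E\otimes H\to E$ by $\pi_h(ah')=\omega_H(h,h')a$.  Then
  \begin{equation}\label{eq:v}
    \pi_h\Theta(ah,bh)=\omega_E(a,b)\,v(h),\qquad
    v(h)=\sum_l\sigma_l(h,h)\,\pi_hz_l .
  \end{equation}
  The map $z\mapsto v$ is the isomorphism $\cZ\cong E\otimes S^3H^*$, so
  $v$ has the same zeros as $\xi_{E3}$.

  Evaluate the first Bianchi identity
  \[
    \cyc R(X,Y)Z=\cyc\bigl((\nabla_X\Theta)(Y,Z)
    +\Theta(\Theta(X,Y),Z)\bigr)
  \]
  on $ah,bh,ch$ and apply $\pi_h$.  The curvature of $E$ drops out, since
  $\pi_h$ kills $E\otimes h$.  Differentiating~\eqref{eq:v}, we obtain
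  \begin{equation}\label{eq:Bianchi}
    \cyc_{a,b,c}\rho_h(a,b)\,c
    =\phi_h(a,b,c)\,v(h)+\cyc_{a,b,c}\omega_E(a,b)\,B_hc,
  \end{equation}
  where
  \begin{gather*}
    \rho_h(a,b)=\omega_H\bigl(h,R^H(ah,bh)h\bigr),\qquad
    \phi_h(a,b,c)=\cyc_{a,b,c}(\nabla_{ah}\omega_E)(b,c),\\
    B_hc=(\nabla_{ch}v)(h)
    +\sum_l\sigma_l(h,h)\,\pi_h\Theta(z_l,ch).
  \end{gather*}

  We claim first that $\xi_{3H}=0$ at every point where $v\neq0$.  Take $h$
  with $v(h)\ne0$, and let $a,b,c$ span an $\omega_E$-isotropic three-plane
  $\Pi\subset E$.  Equation~\eqref{eq:Bianchi} shows that
  $\phi_h(a,b,c)v(h)\in\Pi$.  So $\phi_h$ vanishes on $\Pi$ whenever
  $v(h)\notin\Pi$.  Such planes are dense among the isotropic ones, because
  the complex symplectic group is transitive on $E\setminus\{0\}$.  The $h$
  with $v(h)\neq0$ are dense in $H$.  Thus $\phi_h$ vanishes on every
  isotropic three-plane, for every~$h$.  For $a,b,c$ in such a plane,
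  equation~\eqref{eq:d} now gives
  \[
    d\omega_l(ah,bh,ch)=\phi_h(a,b,c)\,\sigma_l(h,h)=0,
  \]
  as all other terms contain $\omega_E$ evaluated on two of $a,b,c$.  These
  trivectors $ah\wedge bh\wedge ch$ span $\Lambda^3_0E\,S^3H$.
  By~\eqref{eq:L3}, $d\omega$ has no component of $\SP(n)$-type
  $\Lambda^3_0E$, and the claim follows from Lemma~\ref{lem:read}.

  It remains to see that $v$ is identically zero or non-zero on a dense
  set.  Read~\eqref{eq:Bianchi} as an identity between polynomials in $h$
  with values in $\Lambda^3E^*\otimes E$, and divide out the tensors
  $\rho\wedge\mathrm{Id}$, $\rho\in\Lambda^2E^*$.  This removes the
  left-hand side.  If we regard $\phi$ and $\Theta$ as given coefficients,
  what is left is a linear first-order equation for~$v$.  Its symbol at a
  complex covector $\zeta$ sends $v$ to the class of
  $(\omega_E\wedge\zeta_h)\otimes v(h)$, where $\zeta_h(c)=\zeta(ch)$.

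  Suppose $(\omega_E\wedge\zeta_h)\otimes v(h)=\rho\wedge\mathrm{Id}$.  Then
  $\rho\wedge\alpha=0$ for all $\alpha\in E^*$ annihilating $v(h)$.  There
  are at least three independent such $\alpha$, so $\rho=0$.  Hence
  $\zeta_h=0$ or $v(h)=0$.  If this holds for all $h$, then $\zeta=0$ or
  $v=0$, since both expressions are polynomial in~$h$.  The symbol is
  therefore injective, and Lemma~\ref{lem:ucp} applies.  If $v\not\equiv0$,
  then $\xi_{3H}$ vanishes on a dense set and so everywhere.
\end{proof}

\section{The classification}\label{sec:class}

Call a set $\Sigma$ of labels \emph{forbidden} if
\[
  \{E3,3H\}\subseteq\Sigma\subseteq\{E3,3H,KH,EH\}.
\]
There are four forbidden sets.

\begin{theorem}\label{thm:main}
  The types of connected almost quaternion-Hermitian manifolds of dimension
  $4n$ are as follows.
  \begin{enumerate}
  \item For $n\geqslant4$, a set of labels occurs if and only if it is not
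    forbidden.  Thus exactly $60$ of the $64$ types occur.
  \item For $n=2$, all $16$ types occur.
  \item For $n=3$, no forbidden set occurs.  Every other set occurs, with
    the possible exception of $\{33,E3\}$ and $\{33,E3,EH\}$.
  \end{enumerate}
  In each case where existence is asserted, there is an example that is
  conformal to an open subset of a homogeneous almost quaternion-Hermitian
  manifold, and on which every component in the type is nowhere zero.
\end{theorem}

\begin{table}[ht]
  \centering
  \begin{tabular}{lcccc}
    \toprule
     & none & $KH$ & $3H$ & $3H,KH$\\
    \midrule
    none       & $\mathbb H^n$ & (b) & (e) & (e)\\
    $E3$       & (a) & (a) & forbidden & forbidden\\
    $K3$       & (a) & (a) & (f) & (f)\\
    $K3,E3$    & (a) & (a) & (c) & (c)\\
    $33$       & (g) & (h) & (i) & (j)\\
    $33,E3$    & (k) & (c) & (c) & (c)\\
    $33,K3$    & (d) & (c) & (c) & (c)\\
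    $33,K3,E3$ & (c) & (c) & (c) & (c)\\
    \bottomrule
  \end{tabular}
  \medskip
  \caption{Homogeneous examples of each reduced type.  Examples (a) and (b)
  exist for $n\geqslant2$, (c)--(j) for $n\geqslant3$, and (k) for
  $n\geqslant4$.}
  \label{tab:types}
\end{table}

\begin{proof}
  Theorem~\ref{thm:obstruction} excludes the forbidden sets.  In
  \S\ref{sec:examples} we construct homogeneous examples of the reduced
  types shown in Table~\ref{tab:types}.  In each of them $\tr\bar a$ is
  either zero or a constant multiple of a closed, nowhere vanishing
  one-form.  So on a small ball $\tr\bar a=c\,dx$, where $c$ is constant and
  $x$ has no critical points.  By Lemma~\ref{lem:read}(3), the metric
  $e^{\lambda x}g$ has the same reduced type and has
  $\tr\bar a=(c+3\lambda)\,dx$.  Its component $\xi_{EH}$ is identically
  zero for $\lambda=-c/3$ and nowhere zero for other constants~$\lambda$.
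\end{proof}

\section{Examples}\label{sec:examples}

Except in \S\ref{sec:SU3}, the examples are left-invariant structures on
Lie groups.  We give them by the differentials of an orthonormal coframe
adapted to a splitting of $T^*$ into quaternionic lines.

\subsection{A family of solvable groups}

This family is modelled on the twists of tori in \cite[\S\S9--10]{CS},
combined with dilations and rotations of the individual lines.  Let
$e^0,\dots,e^3$ be the coframe of $U_0$, and $f_k^0,\dots,f_k^3$ that of
$U_k$, for $1\leqslant k\leqslant n-1$.  Put
\[
  \alpha_0=e^0+\ii e^1,\quad\beta_0=e^2+\ii e^3,\quad
  \alpha_k=f_k^0+\ii f_k^1,\quad\beta_k=f_k^2+\ii f_k^3,
\]
so that $\omega_2^k+\ii\omega_3^k=\alpha_k\wedge\beta_k$.  Choose real
constants $\kappa$; $\mu_k,\nu_k$ for $k\geqslant0$; and $b_k,c_k$ for
$k\geqslant1$.  With $\chi_k=\mu_ke^0+\ii\nu_ke^1$, set
\begin{equation}\label{eq:family}
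  \begin{gathered}
    de^0=0,\qquad de^1=\kappa e^{01}+\sum_{k\geqslant1}b_k\omega_1^k,\qquad
    d\beta_0=\chi_0\wedge\beta_0
    +\sum_{k\geqslant1}c_k\,\alpha_k\wedge\beta_k,\\
    d\alpha_k=\tfrac12\chi_k\wedge\alpha_k,\qquad
    d\beta_k=\tfrac12\chi_k\wedge\beta_k\qquad(k\geqslant1).
  \end{gathered}
\end{equation}
We have $d^2=0$ provided that, for all $k$,
\begin{equation}\label{eq:Jacobi}
  \nu_k\,de^1=0,\qquad b_k(\mu_k-\kappa)=0,\qquad c_k(\chi_k-\chi_0)=0.
\end{equation}

\begin{lemma}\label{lem:family}
  The triple $d\omega$ computed from~\eqref{eq:family} has the form in
  Proposition~\ref{prop:block}, with $9z=(2e^1,-e^2,-e^3)$, $9\theta=e^0$,
  \[
    r_0=\kappa-\mu_0-\nu_0,\qquad s_0=2\kappa+4\mu_0-2\nu_0,
  \]
  and, for $k\geqslant1$,
  \begin{align*}
    p_k&=\nu_k+b_k-c_k,& q_k&=3\mu_k+\nu_k-2b_k-4c_k,\\
    r_k&=-\nu_k+2b_k-2c_k,& s_k&=3\mu_k-2\nu_k+b_k+2c_k.
  \end{align*}
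\end{lemma}

\begin{proof}
  For $k\geqslant1$, the part of $d\omega_i$ in $U_0\wedge\Lambda^2U_k$ is
  $\sum_la_{il}\wedge\omega^k_l$, where, dropping the subscript~$k$,
  \[
    a=\begin{pmatrix}
      (\mu-b)e^0&ce^3&-ce^2\\
      -be^3&(\mu-c)e^0&(c-\nu)e^1\\
      be^2&(\nu-c)e^1&(\mu-c)e^0
    \end{pmatrix}.
  \]
  The terms in $\mu,\nu$ come from $d\omega_i^k$ and those in $b,c$ from
  $d\omega_i^0$.  Substituting in the definitions of the four matrices
  shows that $a=p\mP+q\mQ+r\mR+s\mS$.

  The part of $d\omega_i$ in $\Lambda^3U_0$ is
  $t_ie^0\wedge\omega_i^0=-t_i\,{*}e^i$, where $t_1=2\mu_0$ and
  $t_2=t_3=\kappa+\mu_0-\nu_0$.  By \eqref{eq:norms} and~\eqref{eq:rows},
  \[
    \sum_l(r_0\mR+s_0\mS)_{il}\wedge\omega_l^0
    =3\,{*}(r_0z_i-s_0I_i\theta).
  \]
  The two agree for $r_0=t_2-t_1$ and $s_0=t_1+2t_2$.
\end{proof}

In the following examples all parameters not mentioned are zero.  Each
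choice satisfies~\eqref{eq:Jacobi}, and $\tr\bar a$ is a constant multiple
of the closed form~$e^0$.  We read off the reduced type from
Proposition~\ref{prop:block}.

\ex{a} Let $n\geqslant2$.  Take $\mu_k=\mu$ for all $k\geqslant0$, $c_k=1$
for all $k\geqslant1$, and $\kappa$ arbitrary.  The numbers
$p_k,q_k,r_k,s_k$ do not depend on $k\geqslant1$, so
$\xi_{33}=\xi_{3H}=0$.  The differences
\[
  r_0-r_1=\kappa-\mu+2,\qquad s_0-s_1=2\kappa+\mu-2
\]
can be prescribed arbitrarily, and
$\bar p+\bar r=-3+3(r_0-r_1)/(2n+1)$.  The values $r_0-r_1=0$, $2n+1$, $1$
give $\{E3\}$, $\{K3\}$, $\{K3,E3\}$ respectively.  In each case $KH$ is
added precisely when $s_0\ne s_1$.

\ex{b} Let $n\geqslant2$ and $\kappa=\mu_0=1$.  The only non-zero
coefficient is $s_0=6$, and the reduced type is $\{KH\}$.

\smallskip
From now on $n\geqslant3$.

\ex{c} Take $c_1=1$, $\mu_0=\mu_1=2$, $\nu_0=\nu_1=\nu$, and $3\mu_k=t$ for
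$k\geqslant2$.  Then
\[
  p_1=\nu-1,\quad q_1=\nu+2,\quad r_0=r_1=-\nu-2,\quad s_0=s_1=8-2\nu,
\]
while $p_k=r_k=0$ and $q_k=s_k=t$ for $k\geqslant2$.  The number
\[
  \bar p+\bar r=\frac{\nu-1}{n-1}-\frac{5(\nu+2)}{2n+1}
\]
vanishes only for $\nu=\nu_*=-(4n-3)/(n-2)$, and $\nu_*<-4$.  So for
$\nu=1,-2,\nu_*,0$ the labels present among $33,K3,E3$ are respectively
\[
  \{K3,E3\},\quad\{33,E3\},\quad\{33,K3\},\quad\{33,K3,E3\}.
\]
For these four values $q_1\ne s_1$.  Choosing $t=q_1$, $t=s_1$ or any other
$t$ therefore adds exactly $KH$, exactly $3H$, or both.  Finally, $\nu=2$
and $t=4$ give $\{33,K3,E3\}$ with neither.

\ex{d} Take $(b_1,c_1)=(2,-1)$ and $(b_2,c_2)=(-2,1)$.  The non-zero
coefficients are $p_1=-p_2=3$ and $r_1=-r_2=6$.  So $\bar p=\bar r=0$ and
the type is $\{33,K3\}$.

\ex{e} Take $\kappa=\mu_0=\mu_1=b_1=c_1=1$, and $3\mu_k=t$ for
$k\geqslant2$.  All $p_k,r_k$ vanish.  We have $q_1=-3$, $s_0=s_1=6$, and
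$q_k=s_k=t$ for $k\geqslant2$.  The reduced type is $\{3H\}$ for $t=6$ and
$\{3H,KH\}$ for $t=0$.

\ex{f} Here we modify the family.  Write $f^0,\dots,f^3$ for the coframe of
$U_1$ and $\omega^-_i$ for its anti-self-dual forms.  Set
\[
  de^0=0,\quad de^i=-2e^{0i}+2f^{0i},\quad
  df^0=2e^0\wedge f^0,\quad df^i=-4e^0\wedge f^i,
\]
and $d\eta=\tfrac t6e^0\wedge\eta$ for the remaining elements $\eta$ of the
coframe.  Since $d(f^{0i})=-2e^0\wedge f^{0i}$, we have $d^2=0$.  Now
\[
  2f^{0i}=\omega_i^1+\omega_i^-,\qquad
  d\omega_i^1=e^0\wedge(-5\omega_i^1+3\omega_i^-).
\]
Hence $d\omega_i$ is the sum of two expressions.  The first is given by the
formulae of Lemma~\ref{lem:family}, whose proof did not
use~\eqref{eq:Jacobi}, with $\kappa=\mu_0=-2$, $\mu_1=-5$, $b_1=c_1=1$, and
$3\mu_k=t$ for $k\geqslant2$.  For it, all $p_k,r_k$ vanish, $q_1=-21$,
$s_0=s_1=-12$, and $q_k=s_k=t$ for $k\geqslant2$.  The second is
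\[
  \psi_i=\sum_l(3\delta_{il}e^0+I_ie^l)\wedge\omega_l^- .
\]
The forms $\omega_l^-$ are $\SP(1)$-invariant and orthogonal to the
K\"ahler forms, so each $\psi_i$ lies in $KH\subset\Lambda^3T^*$.  For fixed
$l$ the triple $(3\delta_{il}e^0+I_ie^l)_i$ lies in $\cZ$.  Thus $\psi$ is
non-zero and $KS^3H$-isotypic.  The reduced type is $\{K3,3H\}$ for $t=-12$
and $\{K3,3H,KH\}$ for $t=0$.  Again $\tr\bar a$ is a multiple of~$e^0$.

\subsection{Groups built from commutative algebras}

Let $\circ$ be a commutative associative product on the Euclidean space
$\mathbb H$, unrelated to quaternion multiplication.  Combine the coframes
of three quaternionic lines into $\mathbb H$-valued one-forms
$u_1,u_2,u_3$, and set
\[
  du_1=u_2\circ u_3,\qquad du_2=u_3\circ u_1,\qquad du_3=u_1\circ u_2 .
\]
Take the coframes of the other $n-3$ lines to be closed.  Associativity and
$u_k\circ u_k=0$ give $d^2=0$.  The Lie algebra is
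$(\lie{su}(2)\otimes(\mathbb H,\circ))\oplus\mathbb R^{4n-12}$.  We regard
$m(x)=x\circ x$ as a one-form on $\mathbb H$ with quadratic coefficients.

\begin{proposition}\label{prop:algebra}
  Suppose that $m(x)=m'(x)+\ell(x)x$, where $\ell$ is linear and $dm'$ is
  anti-self-dual.  Let $C(x)=\langle m'(x),x\rangle$.  Then
  $\xi_{K3}=\xi_{E3}=\xi_{EH}=0$, and
  \begin{enumerate}
  \item $\xi_{33}=0$ if and only if $|x|^2$ divides $C$;
  \item $\xi_{KH}=0$ if and only if $C$ is harmonic;
  \item $\xi_{3H}=0$ if and only if $dm'=0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The form $d\omega_i=\sum_k\langle I_idu_k,u_k\rangle$ lies in the exterior
  product of the three lines, so it is orthogonal to $\cJ$ and $\bar a=0$.
  Its value on vectors $x_1,x_2,x_3\in\mathbb H$, one in each line, is
  $\cyc\langle I_i(x_2\circ x_3),x_1\rangle$.  This is the polarisation of
  the cubic $3\Psi(m)_i$, where $\Psi(m)_i(x)=\langle I_im(x),x\rangle$.

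  Let $\SO(4)\subset\SP(n)\SP(1)$ act diagonally on the lines, and write
  $\mathbb H=E'H$.  The cubics decompose as $S^3E'S^3H+E'H$, the harmonic
  ones and the multiples of $|x|^2$.  As three-forms orthogonal to $\cJ$,
  these lie in $\Lambda^3_0E\,S^3H$ and $KH$ respectively,
  by~\eqref{eq:L3}.

  The linear map $\Psi$, defined on all quadratic $m$, is
  $\SO(4)$-equivariant.  Its kernel consists of the $m$ with $m(x)$ parallel
  to $x$, that is, of the maps $\ell(x)x$.  So $\Psi(m)=\Psi(m')$.  Write
  $C=C_0+C_1$, with $C_0$ harmonic and $C_1$ divisible by $|x|^2$.  Cartan's
  formula for the Euler vector field gives
  \[
    3m'=dC_0+dC_1+x\hook dm' .
  \]
  The anti-self-dual forms with linear coefficients make up
  $S^2E'\otimes E'H=S^3E'H+E'H$, and the closed ones are the first summand.
  Hence the three terms above lie in irreducible modules $S^3E'S^3H$, $E'H$
  and $S^3E'H$.  None of these is $\ker\Psi\cong E'H$, because a non-zero
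  form $\ell(x)x$ is not closed.  So $\Psi$ is injective on each.  The first
  factor of each module determines in which summand of the cubics the forms
  $\Psi(\cdot)_i$ lie, and the second factor is the $\SP(1)$-type of the
  triple.  The three terms therefore give the components $33$, $KH$ and $3H$
  of~$d\omega$.
\end{proof}

\ex{g} Identify $\mathbb H$ isometrically with the hyperplane
$\sum_ay_a=0$ in $\mathbb R^5$.  Pull back the componentwise product of
$\mathbb R^4$ by the isomorphism $y\mapsto(y_a-y_5)_{a\leqslant4}$.  Then
$m(y)$ is the orthogonal projection of $((y_a-y_5)^2)_{a\leqslant5}$ to the
hyperplane, so
\[
  m=\tfrac13dC-2y_5\,y,\qquad C=\sum_ay_a^3 .
\]
The cubic $C$ is non-zero on the hyperplane.  Its Laplacian there is a
linear form invariant under all permutations, so it is zero.  The type is
$\{33\}$.

\smallskip
For the next three examples, let $x_0,\dots,x_3$ be the standard
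coordinates on $\mathbb H$ and put $w_1=x_0+\ii x_1$, $w_2=x_2+\ii x_3$.

\ex{h} Take $m=x_0^2\,dx_0$ and $\ell=0$.  Then $dm=0$ and $C=x_0^3$, so
the type is $\{33,KH\}$.  For $n=3$ this is the structure on
$S^3\times T^9$ of \cite[\S10.1]{CS}.

\ex{i} Take $(w_1,w_2)\circ(w_1',w_2')=(0,w_1w_1')$ and $\ell=0$.  Then
$m=\operatorname{Re}(w_1^2\,d\bar w_2)$.  Its derivative is non-zero and
anti-self-dual, and $C=\operatorname{Re}(w_1^2\bar w_2)$ is harmonic.  The
type is $\{33,3H\}$.

\ex{j} Identify $\mathbb H$ with the algebra $\mathbb C[\tau]/(\tau^2)$ by
$x\mapsto(x_0-3\ii x_1)+w_2\tau$.  Then
\[
  m=(x_0^2-9x_1^2,\ 2x_0x_1,\ 2x_0x_2+6x_1x_3,\ 2x_0x_3-6x_1x_2).
\]
With $\ell=8x_0$ we find
\[
  dm'=12x_1\omega_1^--6x_2\omega_2^--6x_3\omega_3^-,\qquad
  C=-x_0^3-9x_0x_1^2-6x_0|x|^2 .
\]
The cubic $C$ is not divisible by $|x|^2$, and
$\sum_a\partial_a^2C=-96x_0$.  The type is $\{33,3H,KH\}$.

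\begin{remark}
  Example (g) descends to $(S^3)^4\times T^{4n-12}$.  It gives compact
  manifolds of pure type $\Lambda^3_0E\,S^3H$ for all $n\geqslant3$; the
  example of~\cite{CS-twistor} has $n=3$.  The metric on $(S^3)^4$ comes
  from viewing it as the Ledger--Obata space $\SU(2)^5/\SU(2)$,
  cf.~\cite{LO}.
\end{remark}

\subsection{An $\SU(3)$-bundle over quaternionic projective space}
\label{sec:SU3}

Only the reduced type $\{33,E3\}$ remains.  Our example is built from
Maci\'a's $\SO(3)$-invariant structure on $\SU(3)$~\cite{Macia}, but the
computation does not rely on his.  For $n\geqslant3$, let
\[
  M_n=\bigl(\SU(3)\times\SP(n-1)\bigr)/L,\qquad L=\SP(n-2)\times\SP(1).
\]
Here $L$ is block diagonal in $\SP(n-1)$, and maps to $\SU(3)$ through
$\SP(1)\to\SO(3)$.  We have the symmetric decompositions
\[
  \lie{su}(3)=\lie{so}(3)+\lie p,\qquad
  \lie{sp}(n-1)=\bigl(\lie{sp}(n-2)+\lie{sp}(1)\bigr)+\lie q .
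\]
Take corresponding bases $A_j$ of $\lie{so}(3)$ and $B_j$ of $\lie{sp}(1)$,
with $[A_1,A_2]=2A_3$, $[B_1,B_2]=2B_3$ and cyclically.  Choose the
bi-invariant metric with $|A_j|^2=\frac15$ and $|B_j|^2=\frac1{20}$.  The
vectors $z_j=A_j-4B_j$ are then orthonormal and orthogonal to the Lie
algebra of~$L$.  If $\lie s$ is their span, the tangent space of $M_n$ is
$\lie m=\lie s+\lie p+\lie q$, and we give it the induced metric.

Let $\rho_j=\ad(A_j+B_j)$, acting on $\lie m$.  On
$\lie q=\mathbb H^{n-2}$ these satisfy the quaternion identities, and we put
$I_j=\rho_j$ there.  As an $\SP(1)$-module, $W=\lie s+\lie p$ is
$S^2H+S^4H\cong S^3H\otimes H$.  Fix an equivariant isometry realising this
isomorphism, and let $I_j$ act on $W$ through the second factor.  Then $L$
acts on $\lie m$ through $\SP(n)\SP(1)$, so $M_n$ has an invariant almost
quaternion-Hermitian structure.  This is example~\textbf{(k)}.

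\begin{proposition}
  The compact manifold $M_n$ has type $\{33,E3\}$ for $n\geqslant4$, and
  type $\{33\}$ for $n=3$.
\end{proposition}

\begin{proof}
  The canonical connection preserves the structure, and its torsion is minus
  the three-form $\varphi(X,Y,Z)=\langle[X,Y],Z\rangle$ on $\lie m$.  Let
  $D_i$ be the extension of $I_i$ to forms as a derivation.
  Equation~\eqref{eq:d} gives
  \begin{equation}\label{eq:Dphi}
    d\omega\equiv-(D_1\varphi,D_2\varphi,D_3\varphi)\mod\Gamma .
  \end{equation}

  Since the two decompositions are symmetric, $\varphi$ vanishes unless one
  argument is in $\lie s$.  The $\lie m$-component of $\ad z_j$ is $\rho_j$
  on $\lie p$ and $-4\rho_j$ on $\lie q$.  On $\lie s$ it is $-3\rho_j$,
  because $[z_1,z_2]=-6z_3+8(A_3+B_3)$.  Write $\rho_j^{\lie s}$ and
  $\rho_j^{\lie p}$ for the restrictions of the two-form
  $\langle\rho_j\cdot,\cdot\rangle$.  Then
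  $\sum z_j\wedge\rho_j^{\lie s}=6z_1\wedge z_2\wedge z_3$, and
  \[
    \varphi=\sum_jz_j\wedge
    \bigl(\rho_j^{\lie p}-\rho_j^{\lie s}-4\omega_j^{\lie q}\bigr).
  \]

  On $W$ the operators $\rho_j-I_j$ commute with the $I_l$ and generate the
  action on $S^3H$, so $\sum(\rho_j-I_j)^2=-15$.  Also $\sum\rho_j^2$ is
  $-8$ on $\lie s$ and $-24$ on $\lie p$.  Hence $\sum\rho_jI_j$ is $2$ on
  $\lie s$ and $-6$ on $\lie p$.  By the Clebsch--Gordan formula, the
  diagonal blocks of $I_j$ are multiples of $\rho_j$.  They are therefore
  $-\frac14\rho_j$ on $\lie s$ and $\frac14\rho_j$ on $\lie p$.  The
  off-diagonal blocks do not contribute to $\sum z_j\wedge\omega_j^W$, since
  $\Lambda^2\lie s\otimes\lie p$ has no invariants.  We conclude that
  \[
    \varphi=4(\eta_W-\eta_{\lie q}),\qquad
    \eta_W=\sum_jz_j\wedge\omega_j^W,\quad
    \eta_{\lie q}=\sum_jz_j\wedge\omega_j^{\lie q}.
  \]
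  These two forms are orthogonal.  As $|\rho_j^{\lie p}|^2=2^2+4^2$, we have
  $|\eta_W|^2=(60+36)/16=6$, and $|\eta_{\lie q}|^2=6(n-2)$.

  The vector $\sum I_jz_j$ is $L$-invariant, hence zero.  So $z\in\cZ$ and
  $\varphi$ lies in $(\Lambda^3_0E+E)S^3H$.  The $L$-invariant elements of
  $\cJ\cong\lie m\otimes\mathbb R^3$ are the multiples of
  $\eta=\eta_W+\eta_{\lie q}$.  Projecting $\varphi$ to $\cJ$ thus gives
  \[
    \varphi=\frac{4(3-n)}{n-1}\,\eta+\varphi_0,\qquad
    0\ne\varphi_0\in\Lambda^3_0E\,S^3H .
  \]
  The triple $(D_i\varphi_0)_i$ is an equivariant image of $\varphi_0$, and
  it is non-zero because $\sum D_i^2\varphi_0=-15\varphi_0$.  From
  $D_i\omega_j=2\sum_l\varepsilon_{ijl}\omega_l$ we get
  $D_i\eta=\sum_l\mP_{il}\wedge\omega_l$.  The symmetric part of $\mP$ is
  non-zero and trace-free, so the result follows from~\eqref{eq:Dphi} and
  Lemma~\ref{lem:read}.
\end{proof}

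This completes Table~\ref{tab:types} and the proof of
Theorem~\ref{thm:main}.  The factor $3-n$ above is the reason why our
examples miss two types in dimension twelve.

\begin{thebibliography}{99}

\bibitem{CMS}
D.~Conti, T.~B. Madsen and S.~Salamon, \emph{Quaternionic geometry in
dimension eight}, Geometry and Physics, vol.~I, Oxford University Press,
2018.

\bibitem{Fowdar}
U.~Fowdar, \emph{On the quaternionic Goldberg conjecture},
arXiv:2611.30608.

\bibitem{LO}
A.~J. Ledger and M.~Obata, \emph{Affine and Riemannian $s$-manifolds},
J.~Differential Geom. \textbf{2} (1968), 451--459.

\bibitem{Macia}
\'O.~Maci\'a, \emph{A nearly quaternionic structure on $\SU(3)$}, J. Geom.
Phys. \textbf{60} (2010), 791--798.

\bibitem{Cabrera}
F.~Mart\'\i n Cabrera, \emph{Almost quaternion-Hermitian manifolds}, Ann.
Global Anal. Geom. \textbf{25} (2004), 277--301.

\bibitem{CS}
F.~Mart\'\i n Cabrera and A.~Swann, \emph{The intrinsic torsion of almost
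quaternion-Hermitian manifolds}, Ann. Inst. Fourier (Grenoble) \textbf{58}
(2008), 1455--1497.  Numbering as in arXiv:0707.0939.

\bibitem{CS-curv}
F.~Mart\'\i n Cabrera and A.~Swann, \emph{Curvature of almost
quaternion-Hermitian manifolds}, arXiv:0708.0309.

\bibitem{CS-twistor}
F.~Mart\'\i n Cabrera and A.~Swann, \emph{Quaternion geometries on the
twistor space of the six-sphere}, arXiv:1302.6397.

\bibitem{MPS}
A.~Moroianu, M.~Pilca and U.~Semmelmann, \emph{Homogeneous almost
quaternion-Hermitian manifolds}, arXiv:1211.4383.

\bibitem{Obata}
M.~Obata, \emph{Affine connections on manifolds with almost complex,
quaternion or Hermitian structure}, Japan. J. Math. \textbf{26} (1956),
43--77.

\bibitem{Salamon-qK}
S.~Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math.
\textbf{67} (1982), 143--171.

\bibitem{Salamon-parallel}
S.~Salamon, \emph{Almost parallel structures}, Contemp. Math. \textbf{288},
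Amer. Math. Soc., 2001, 162--181.

\bibitem{Spencer}
D.~C. Spencer, \emph{Overdetermined systems of linear partial differential
equations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 179--239.

\bibitem{Swann}
A.~Swann, \emph{Aspects symplectiques de la g\'eom\'etrie quaternionique},
C.~R. Acad. Sci. Paris \textbf{308} (1989), 225--228.

\end{thebibliography}

\end{document}
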